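\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\gquot}{/\!\!/}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Chow}{\operatorname{Chow}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Mbar}{\overline{M}}

\begin{document}
\title{GIT compactifications of $M_{0,n}$ from a line bundle on the universal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Giansiracusa, Jensen and Moon that GIT quotients of pointed rational normal curves compactify $M_{0,n}$ and receive a birational morphism from $\Mbar_{0,n}$. The morphism is defined by an explicit line bundle on the universal curve. Semistability follows from a single inequality on $\PP^1$, summed over the components of a stable curve.
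\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the birational geometry of $\Mbar_{0,n}$ comes from its morphisms to other compactifications of $M_{0,n}$. Geometric invariant theory (GIT) is a rich source of these. Giansiracusa, Jensen and Moon \cite{GJM} constructed a family of GIT compactifications, now called Veronese quotients, that contains all of Hassett's genus zero spaces, and they proved that $\Mbar_{0,n}$ maps to each member of the family. In this paper we obtain these morphisms by writing them down.

\subsection{The quotients}\label{section:setup}

We work over $\CC$. Let $\Chow(1,d,\PP^d)$ be the closure of the set of rational normal curves in the Chow variety of degree $d$ one-cycles in $\PP^d$. Let
\[
U_{d,n}\subset \Chow(1,d,\PP^d)\times(\PP^d)^n
\]
be the reduced closed subscheme of tuples $(X,p_1,\ldots,p_n)$ with every $p_i$ on $X$. A vector $L=(\gamma,c_1,\ldots,c_n)$ of positive rational numbers gives an ample $\SL(d+1)$-linearization $\OO(\gamma)\boxtimes\OO(c_1)\boxtimes\cdots\boxtimes\OO(c_n)$, where the first factor is polarized by Chow forms. Put
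\[
\Delta^\circ=\Big\{(\gamma,\vec c\,)\in\QQ^{n+1}\ \Big|\ 0<\gamma<1,\ \ 0<c_i<1,\ \ (d-1)\gamma+\sum c_i=d+1\Big\}.
\]
This set is empty unless $n\ge3$.

\begin{theorem}[{\cite[Theorem 1.1]{GJM}}]\label{thm:main}
For every $d\ge1$ and every $L\in\Delta^\circ$:
\begin{enumerate}
\item the projective variety $U_{d,n}\gquot_L\SL(d+1)$ contains $M_{0,n}$ as a dense open subset;
\item the identity of $M_{0,n}$ extends to a birational morphism
\[
\phi:\Mbar_{0,n}\to U_{d,n}\gquot_L\SL(d+1).
\]
\end{enumerate}
\end{theorem}

Our proof has two steps. A line bundle of degree $d$ on a stable curve $C$, with no component of negative degree, maps $C$ to $\PP^d$. We first show that the image is semistable provided every tail of positive degree carries enough weight. We then exhibit one line bundle on the universal curve that meets this condition on all fibers. The same argument covers every $d$ and every $L$, whether or not $L$ lies on a GIT wall.

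\subsection{Previous work}

The proof in \cite{GJM} treats smooth curves by induction on $d$, projecting from a marked point and starting from the case of conics \cite{GS}. To construct $\phi$, it determines the degrees of tails of semistable curves and shows that a generic linearization has no strictly semistable points. It then identifies $\Mbar_{0,n}$ with a quotient of the Kontsevich space $\Mbar_{0,n}(\PP^d,d)$ by comparing Picard numbers, and reaches the walls by variation of GIT. We know of no other proof for general $d$ and $L$; later work such as \cite{GJMS} quotes this one. None of these steps is used below. We do not revisit the wall-crossing results of \cite{GJM}.

Several of our ingredients are borrowed. The degrees we assign to tails are those of the function $\sigma$ in \cite[\S3.1]{GJM}, with ties on the walls broken by the last marked point. Giansiracusa \cite{Gia} maps stable curves to $\PP^d$ by line bundles of varying multidegree in his study of the case $\gamma=0$. Adjusting a multidegree by twisting along tails is standard for curves of compact type; see \cite{CP,KP}.

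Estimating Chow weights by multiplicities and Newton polygons is Mumford's method \cite{Mum77}. Swinarski \cite{Swi} proved asymptotic stability of smooth weighted pointed curves, and Li and Wang \cite{LW} verified the Hilbert--Mumford criterion directly for nodal ones. Our condition on tails is the slope inequality of \cite{LW} for the weights $c_i/\gamma$. Their theorem does not apply here, since it requires large degree and weights at most one. Weights of curves with a tail are also compared piece by piece in \cite{BFMV}, and the local estimate \eqref{eq:trapezoid} is a monomial refinement of Lech's inequality, in the spirit of \cite{HSV}. What we add is an inequality valid in every degree (Lemma \ref{lem:smooth}), together with a choice of weights at the nodes that allows it to be summed over a tree.

\subsection{Outline}
\begin{itemize}
\item[\S2:] We recall the numerical criterion and the standard facts about Chow forms that we use.
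\item[\S3:] We prove the inequality for a rational normal curve (Lemma \ref{lem:smooth}) and deduce that balanced curves are semistable (Proposition \ref{prop:balanced}).
\item[\S4:] We define the line bundle on the universal curve (Lemma \ref{lem:bundle}) and prove Theorem \ref{thm:main}.
\end{itemize}

\section{Preliminaries on Chow weights}

Fix $(\gamma,\vec c\,)\in\Delta^\circ$. We will use its normalization in the form
\begin{equation}\label{eq:total}
\sum c_i=1+\gamma+(1-\gamma)d.
\end{equation}

\subsection{Chow forms}\label{section:chow}

The Chow form $R_X(u,v)$ of an effective one-cycle $X$ of degree $m$ in $\PP^d$ has bidegree $(m,m)$ in a pair of linear forms $u,v$. It is multiplicative in $X$. If $X$ is a rational normal curve in its span, it is the resultant of the binary forms $u|_X$ and $v|_X$.

We also use the \emph{cycle map}. If $\mathcal C\to B$ is a flat projective family of curves over a smooth variety and $F:\mathcal C\to\PP^d$ is a morphism, then $b\mapsto F_*[\mathcal C_b]$ is a morphism from $B$ to the Chow variety \cite[\S\S I.3, I.6]{Kol}.

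\subsection{The numerical criterion}

Choose coordinates $x_0,\ldots,x_d$ and integers $r_0,\ldots,r_d\ge0$. For general $\alpha_i,\beta_i\in\CC$, set $u_t=\sum\alpha_it^{r_i}x_i$ and $v_t=\sum\beta_it^{r_i}x_i$. The weights of a cycle $X$ and of a point $p$ are
\[
e(X)=\ord_{t=0}R_X(u_t,v_t),\qquad w(p)=\min\{r_i\mid x_i(p)\ne0\}.
\]
Note that $e$ is additive in $X$.

Let $\bar r$ be the mean of the $r_i$. For the one-parameter subgroup $\operatorname{diag}(t^{r_i-\bar r})$, the smallest weights occurring in $R_X$ and in $p$ are $e(X)-2\bar r\deg X$ and $w(p)-\bar r$. Moreover, $2d\gamma+\sum c_i=(d+1)(1+\gamma)$. The Hilbert--Mumford criterion \cite[Theorem 2.1]{GIT} therefore says that $(X,p_1,\ldots,p_n)$, with $\deg X=d$, is semistable if and only if
\begin{equation}\label{eq:HM}
\gamma\,e(X)+\sum c_i\,w(p_i)\le(1+\gamma)\sum r_i
\end{equation}
for all coordinates and all exponents with $\min r_i=0<\max r_i$. It is stable if and only if the inequality is always strict.

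\subsection{Multiplicities}

Let $X$ be a rational normal curve in its span, and suppose that $r_i=0$ for some $x_i$ that is not identically zero on $X$. The sections $t^{r_i}x_i$ then have finitely many common zeros on $X\times\mathbb A^1$, all with $t=0$. Let $J_q$ be the ideal they generate in the local ring $\OO$ at $(q,0)$. Mumford's formula \cite[Theorem 2.9 and its proof]{Mum77} reads
\begin{equation}\label{eq:mult}
e(X)=\sum_{q\in X}\mult(J_q),\qquad\text{where}\quad \mult(J)=\lim_{N\to\infty}\frac{2}{N^2}\dim\OO/J^N.
\end{equation}
Indeed, the order of the resultant is the sum of the local intersection numbers of the curves $u_t=0$ and $v_t=0$ at points with $t=0$. Two general linear combinations of the generators of $J_q$ have intersection number $\mult(J_q)$ \cite[Theorems 14.13, 14.14, 17.11]{Mat}.

\subsection{Weights of linear spaces}

For $k\ge1$, let $F_k\subset\CC^{d+1}$ be the common kernel of the $x_i$ with $r_i<k$. For a linear space $P\subset\PP^d$ with affine cone $\hat P$, define
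\[
w(P)=\sum_{k\ge1}\dim(\hat P\cap F_k).
\]
This agrees with the earlier definition when $P$ is a point, and $w(\PP^d)=\sum r_i$. Write $\langle\,\cdot\,\rangle$ for linear span. If $P$ and $P'$ meet in a single point $q$, then
\begin{equation}\label{eq:super}
w(P)+w(P')\le w\langle P\cup P'\rangle+w(q),
\end{equation}
because $\hat P\cap F_k$ and $\hat P'\cap F_k$ both lie in $(\hat P+\hat P')\cap F_k$ and intersect in $\hat q\cap F_k$.

\section{Semistability of balanced curves}

\subsection{A single component}

The following lemma is the only estimate in the paper. The weights $b_j$ are allowed to be negative.

\begin{lemma}\label{lem:smooth}
Let $X\subset\PP^d$ be a rational normal curve of degree $m\ge1$ in its span. Give distinct points $q_j\in X$ weights $b_j\le1$ with $\sum b_j=1+\gamma+(1-\gamma)m$. Then
\begin{equation}\label{eq:smooth}
\gamma\,e(X)+\sum b_j\,w(q_j)\le(1+\gamma)\,w\langle X\rangle.
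\end{equation}
If all $b_j<1$ and equality holds, then $w$ has a constant value $\rho$ on $X$, and $e(X)=2m\rho$.
\end{lemma}

\begin{proof}
The exponents of coordinates that vanish on $X$ do not affect \eqref{eq:smooth}, so we may assume that $\rho=\min r_i$ is attained by a coordinate that does not vanish on $X$. Subtracting $\rho$ from every $r_i$ lowers $e(X)$ by $2m\rho$, each $w(q)$ by $\rho$, and $w\langle X\rangle$ by $(m+1)\rho$. Both sides of \eqref{eq:smooth} drop by $(1+\gamma)(m+1)\rho$, so we may assume that $\rho=0$.

For $q\in X$ and $a\ge0$, put
\[
h_a(q)=\min\{r_i\mid \ord_q(x_i|_X)\le a\}.
\]
Then $h_0(q)=w(q)$, and only finitely many of the $h_a(q)$ are nonzero. Set
\[
\ell=\sum_{q\in X}\sum_{a\ge0}h_a(q),\qquad h=\sum_{q\in X}h_0(q)\le\ell.
\]

We first bound $\ell$. For $k\ge1$, the $x_i$ with $r_i<k$ span a nonzero subspace $W_k$ of $H^0(X,\OO(1))=H^0(\PP^1,\OO(m))$. Its base divisor has degree $N_k=\#\{(q,a)\mid h_a(q)\ge k\}$, so $N_k\le m+1-\dim W_k$. The right side is the dimension of the intersection of $F_k$ with the cone over $\langle X\rangle$. Summing over $k$ gives
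\begin{equation}\label{eq:colength}
\ell\le w\langle X\rangle.
\end{equation}

Next we bound $e(X)$. Fix $q$, let $z$ be a local parameter there, and write $h_a=h_a(q)$. The ideal $J_q$ contains $z^at^{h_a}$ for every $a\ge 0$. Hence, for $0\le s<N$, its $N$th power contains
\[
(z^at^{h_a})^{N-s}(z^{a+1}t^{h_{a+1}})^s=z^{Na+s}\,t^{(N-s)h_a+sh_{a+1}}.
\]
Every nonnegative exponent of $z$ occurs exactly once in this list. Counting the monomials that remain, we find
\[
\dim\OO/J_q^N\le\binom{N+1}{2}\sum_{a\ge0}h_a+\binom N2\sum_{a\ge1}h_a.
\]
Thus $\mult(J_q)\le2\sum_{a\ge0}h_a-h_0$, and \eqref{eq:mult} gives
\begin{equation}\label{eq:trapezoid}
e(X)\le2\ell-h.
\end{equation}

Since the $q_j$ are distinct and $b_j\le1$, we have $\sum b_jw(q_j)\le h$. Therefore
\[
\gamma\,e(X)+\sum b_jw(q_j)\le2\gamma\ell+(1-\gamma)h\le(1+\gamma)\ell\le(1+\gamma)\,w\langle X\rangle.
\]
If all $b_j<1$, the first inequality is strict unless $h=0$. In that case $w$ vanishes on $X$, every $J_q$ is the unit ideal, and $e(X)=0$.
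\end{proof}

\subsection{Trees of rational curves}\label{section:trees}

Let $(C,p_1,\ldots,p_n)\in\Mbar_{0,n}$, and let $A$ be a line bundle of degree $d$ on $C$. For a subcurve $Y\subset C$, define
\[
\delta(Y)=\sum_{p_i\in Y}c_i-(1-\gamma)\deg A|_Y.
\]
This is additive over irreducible components, and $\delta(C)=1+\gamma$ by \eqref{eq:total}. Each node separates $C$ into two subcurves $T$ and $T'$, which we call \emph{tails}. They satisfy
\begin{equation}\label{eq:node}
\delta(T)+\delta(T')=1+\gamma.
\end{equation}

\begin{definition}
The line bundle $A$ is \textbf{balanced} if it has nonnegative degree on every component and $\delta(T)\ge\gamma$ for every tail $T$ of positive degree. It is \textbf{strictly balanced} if moreover $\delta(T)>\gamma$ for all such tails.
\end{definition}

Suppose that $A$ has nonnegative degree on every component. A section of $A$ on a connected subcurve $Y$ extends across any adjacent component, since only its value at one point is prescribed. By induction, $h^0(Y,A)=\deg A|_Y+1$, the restriction $H^0(C,A)\to H^0(Y,A)$ is onto, and $A$ is globally generated. Riemann--Roch then gives $H^1(C,A)=0$.

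A basis of $H^0(C,A)$ thus defines a morphism $f:C\to\PP^d$, under which each connected subcurve $Y$ spans a linear space of dimension $\deg A|_Y$. Components of degree zero are contracted, and the others are embedded as rational normal curves in their spans.

\begin{proposition}\label{prop:balanced}
If $A$ is balanced, then $(f_*[C],f(p_1),\ldots,f(p_n))$ is semistable. If $A$ is strictly balanced, it is stable.
\end{proposition}

\begin{proof}
Fix coordinates and exponents with $\min r_i=0<\max r_i$. We assign a weight $b_{E,q}$ to each special point $q$ of each component $E$. A marked point $p_i$ keeps its weight $c_i$. A node receives the weight $\delta(T)$, where $T$ is the tail at that node not containing $E$. The total weight on $E$ is
\[
\sum_{p_i\in E}c_i+\delta(C)-\delta(E)=1+\gamma+(1-\gamma)\deg A|_E.
\]
We claim that
\begin{equation}\label{eq:component}
\gamma\,e(f_*[E])+\sum_qb_{E,q}\,w(f(q))\le(1+\gamma)\,w\langle f(E)\rangle.
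\end{equation}
If $E$ has degree zero, both sides equal $1+\gamma$ times the weight of the point $f(E)$. If $E$ has positive degree, then so does each tail $T'$ containing it. By \eqref{eq:node} all $b_{E,q}\le1$, and Lemma \ref{lem:smooth} applies.

Now sum \eqref{eq:component} over the components. The two weights at a node add up to $1+\gamma$, so
\[
\gamma\,e(f_*[C])+\sum c_i\,w(f(p_i))\le(1+\gamma)\Big(\sum_Ew\langle f(E)\rangle-\sum_{\text{nodes }q}w(f(q))\Big).
\]
Build $C$ by attaching one component at a time. When $E$ is attached to a connected subcurve $Y$ at a node $q$, the spans of $f(Y)$ and $f(E)$ meet only at $f(q)$, because their dimensions add up to that of $\langle f(Y\cup E)\rangle$. Applying \eqref{eq:super} at each step shows that the expression in parentheses is at most $w(\PP^d)=\sum r_i$. This proves \eqref{eq:HM}.

Suppose that $A$ is strictly balanced and that equality holds in \eqref{eq:HM}. Then every \eqref{eq:component} is an equality, and all $b_{E,q}<1$ on components of positive degree. By Lemma \ref{lem:smooth}, $w$ is constant on each $f(E)$, hence on the connected curve $f(C)$. The constant is $\min r_i=0$, since $f(C)$ spans $\PP^d$. The lemma also gives $e(f_*[C])=0$. So the left side of \eqref{eq:HM} is zero and the right side is positive, a contradiction.
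\end{proof}

A smooth curve has no tails, so we obtain:

\begin{corollary}\label{cor:smooth}
A rational normal curve of degree $d$ with $n$ distinct marked points is stable.
\end{corollary}

\section{From the universal curve to the quotient}

\subsection{The line bundle}

Let $\pi:\Mbar_{0,n+1}\to\Mbar_{0,n}$ be the universal curve, and let $S_n$ be the image of its last section. Both spaces are smooth and irreducible \cite{Knu}. The boundary divisors $D_I$ of $\Mbar_{0,n}$ are indexed by the subsets $I\subset\{1,\ldots,n-1\}$ with $2\le|I|\le n-2$. We have $\pi^*D_I=Z_I+Z_I'$, where $Z_I$ is swept out by the tails marked by $I$, and $Z_I'$ by the complementary tails. Put $c_I=\sum_{i\in I}c_i$, and define
\[
\sigma(I)=\min\Big\{d,\ \max\Big\{0,\Big\lceil\frac{c_I-1}{1-\gamma}\Big\rceil\Big\}\Big\},
\qquad
\mathcal A=\OO\Big(d\,S_n-\sum_I\sigma(I)\,Z_I\Big).
\]

\begin{lemma}\label{lem:bundle}
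The restriction of $\mathcal A$ to every fiber $C$ of $\pi$ has degree $d$ and is balanced.
\end{lemma}

\begin{proof}
If $C\notin D_I$, then $\OO(Z_I)$ is trivial on $C$. Otherwise, let $q$ be the node that separates the tail $T$ marked by $I$ from its complement $T'$. Near $q$ the family has the form $xy=\tau$, with $D_I=\{\tau=0\}$, $Z_I=\{x=0\}$ and $Z_I'=\{y=0\}$. Since $\OO(Z_I+Z_I')$ is trivial on $C$, the bundle $\OO(Z_I)$ restricts to $\OO(q)$ on $T'$ and to $\OO(-q)$ on $T$. It therefore has degree zero on $C$, and also on both tails at any other node. It follows that $\mathcal A$ has degree $d$ on $C$, and degree $\sigma(I)$ on a tail $T\not\ni p_n$ marked by $I$. In particular, the degree of every tail lies between $0$ and $d$.

For such a tail, $\delta(T)=c_I-(1-\gamma)\sigma(I)$. The definition of $\sigma$ gives
\[
\sigma(I)>0\ \Longrightarrow\ \delta(T)>\gamma,
\qquad\qquad
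\sigma(I)<d\ \Longrightarrow\ \delta(T)\le1.
\]
By \eqref{eq:node}, the last inequality says that $\delta(T')\ge\gamma$. So every tail of positive degree has $\delta\ge\gamma$, with strict inequality if it does not contain $p_n$. Tails of degree zero have $\delta\ge0$.

It remains to rule out a component $E$ of negative degree. Such a component has $\delta(E)\ge1-\gamma$. The tails attached to it have total degree greater than $d$, so at least two of them have positive degree, and one of those two does not contain $p_n$. Adding up, we get $\delta(C)>(1-\gamma)+2\gamma=1+\gamma$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Write $Q=U_{d,n}\gquot_L\SL(d+1)$.

\medskip\noindent\emph{The morphism.}
By Lemma \ref{lem:bundle} and \S\ref{section:trees}, the bundle $\mathcal A$ is globally generated on each fiber, with $h^0=d+1$ and $h^1=0$. So $\pi_*\mathcal A$ is locally free of rank $d+1$ and commutes with base change. A frame for it over an open set $B\subset\Mbar_{0,n}$ defines a morphism $\pi^{-1}(B)\to\PP^d$, which restricts on each fiber to the map $f$ of \S\ref{section:trees}. The cycle map and the $n$ sections give a morphism
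\[
B\to U_{d,n},\qquad (C,p_1,\ldots,p_n)\mapsto(f_*[C],f(p_1),\ldots,f(p_n)).
\]
The cycles lie in $\Chow(1,d,\PP^d)$ because those over the dense subset $B\cap M_{0,n}$ are rational normal curves. By Proposition \ref{prop:balanced}, the image is semistable, so we obtain a morphism $B\to Q$. A change of frame moves each point of the image within its $\SL(d+1)$-orbit. These morphisms therefore glue to $\phi:\Mbar_{0,n}\to Q$.

\medskip\noindent\emph{The interior.}
The rational normal curves form a single orbit $\PGL(d+1)/\PGL(2)$, which is dense and hence open in $\Chow(1,d,\PP^d)$. So the locus $U^\circ\subset U_{d,n}$ of rational normal curves with distinct marked points is open and invariant. It consists of stable points by Corollary \ref{cor:smooth}. Its image $Q^\circ\subset Q$ is therefore open, and is a geometric quotient of $U^\circ$. The tautological family of smooth pointed curves over $U^\circ$ defines an invariant morphism $U^\circ\to M_{0,n}$, which descends to $\psi:Q^\circ\to M_{0,n}$. Two points of $U^\circ$ lie in the same orbit exactly when they are isomorphic as pointed curves. Thus $\psi$ and $\phi|_{M_{0,n}}$ are inverse on points, and hence are inverse isomorphisms of varieties.

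\medskip\noindent\emph{Density.}
It remains to see that $U^\circ$ is dense in $U_{d,n}$. Let $(X,p_1,\ldots,p_n)\in U_{d,n}$. Choose a smooth curve $B$ and a morphism $B\to\Chow(1,d,\PP^d)$ sending one point $0$ to $X$ and all other points to rational normal curves. Let $\mathcal X\subset B\times\PP^d$ be the closure of the family over $B\smallsetminus0$. It is flat over $B$, so by \S\ref{section:chow} its fiber over $0$ has cycle $X$. The $n$-fold fiber power of $\mathcal X$ is also flat over $B$, so none of its components lies over $0$. Hence $(X,p_1,\ldots,p_n)$ is a limit of pointed rational normal curves, whose marked points may be taken distinct.

Thus $Q^\circ\cong M_{0,n}$ is dense in $Q$, and $\phi$ is birational. \qed

\subsection{The semistable locus}

The description of semistable curves off the walls, which in \cite{GJM} is a step toward the theorem, now follows from it.

\begin{corollary}
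Suppose that $(c_I-1)/(1-\gamma)$ is not an integer for any boundary divisor $D_I$. Then every semistable point of $U_{d,n}$ is stable, and is the image of a stable curve $C$ under a basis of $H^0(C,\mathcal A|_C)$.
\end{corollary}

\begin{proof}
The hypothesis excludes $\delta(T)=1$ in the proof of Lemma \ref{lem:bundle}, so $\mathcal A$ is strictly balanced on every fiber. All of these images are therefore stable. The morphism $\phi$ is proper and dominant, hence surjective. Finally, the fiber of the quotient map through a stable point is a single orbit.
\end{proof}

\end{document}
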